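# An elementary proof of sure screening by marginal empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Tang and Wu (2013) showed that thresholding marginal empirical likelihood ratios retains every relevant feature, except on an event of exponentially small probability. Their proof rests on large deviation theory for sums with Weibull-type tails. We give a short proof that uses only the inequality $\log x\le x-1$, one second-order Taylor bound and Markov's inequality. It also improves the result: the part of the exponent governed by the tails is more than doubled. The same argument yields their general lower tail bound for the empirical likelihood ratio with its explicit constants, subject to corrections that we show to be necessary.

## 1. Introduction

When a regression has far more features than observations, it is common to discard most of them by a marginal criterion before fitting a model. The basic guarantee for this step is the sure screening property, which says that no relevant feature is lost; see Fan and Lv (2008) for linear models and Fan and Song (2010) for generalized linear models.

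Chang, Tang and Wu (2013), hereafter CTW, took as the criterion the empirical likelihood ratio of Owen (1988, 2001). Their Theorem 1 bounds the lower tail of this ratio at a false value of the mean. From it they derive their Theorem 2, the sure screening property. As their article explains, the proof applies the large deviation theory in Saulis and Statulevičius (1991) and Petrov (1995). Bounds of the same form appear in the nonparametric extension by Chang, Tang and Wu (2016). One could substitute a more recent sub-Weibull inequality, such as that of Kuchibhotla and Chakrabortty (2022), but the probabilistic work would still be done by a cited theorem.

In this note we bound a truncated exponential moment of the ratio directly. The result, Proposition 1, is proved in two short steps, and each of the two theorems follows from it by choosing a truncation level.

The gain is of two kinds. First, the proof quotes no concentration inequality, solves no Lagrange equation and does not pass through the sample mean. A large deviation bound for the sample mean comes out as a by-product. Second, the conclusion is stronger. For normal data and suitable thresholds it closes the gap, noted by CTW, between their admissible dimensionality and that of Fan and Lv (2008).

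The ingredients have precedents. Bounding the ratio from below with a trial multiplier is standard and, to our recollection, is also how the original proof begins. The closest argument we know is that of Honda and Takemura (2012, Section 5; see also 2015). They fix a dual variable and apply a Chernoff bound to the resulting sum of logarithms, for an empirical divergence between distributions bounded above. Agrawal, Ram and Ramdas (2025, Lemma A.3) give a version for bounded data. Truncating before taking exponential moments is the classical device of Fuk and Nagaev (1971). Here the multiplier is tied to the truncation level, so that one quadratic majorant handles both the logarithm and the truncation.

Section 2 recalls the procedure, and Section 3 states the results. Section 4 treats estimating equations and the size of the selected set. Section 5 gives examples showing where the printed statements need correction, and Section 6 concludes. Complete proofs are in the supplement that follows Section 6.

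## 2. Methodology

For real observations $U_1,\ldots,U_n$ with average $\bar U$, the empirical likelihood ratio for the mean is

$$
\ell(\mu)=\inf\Big\{-2\sum_{i=1}^n\log(nw_i):\ w_i>0,\ \sum_{i=1}^n w_i=1,\ \sum_{i=1}^n w_iU_i=\mu\Big\},\tag{2.1}
$$

where $\inf\emptyset=\infty$. In particular, $\ell(\bar U)=0$.

Let $(\mathbf X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of $(\mathbf X,Y)$, where $\mathbf X=(X_1,\ldots,X_p)^{\mathrm T}$ is standardized. Let $\mathcal M_*$ be the set of relevant features, $s=|\mathcal M_*|$ and $\rho_j=\mathbb E(X_jY)$. Write $\ell_j$ for (2.1) with $U_i=X_{ij}Y_i$. For a threshold $\gamma_n$, the procedure of CTW keeps

$$
\widehat{\mathcal M}_{\gamma_n}=\{1\le j\le p:\ \ell_j(0)\ge\gamma_n\}.
$$

No regression structure is used below, so linear and generalized linear models are covered together.

## 3. Main results

Let $U,U_1,\ldots,U_n$ be independent and identically distributed with mean $\mu_0$ and variance $\sigma^2$. Put $Z=U-\mu_0$ and $Z_i=U_i-\mu_0$. We begin with the inequality on which everything else depends. It holds for every $n$.

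**Proposition 1.** *Suppose that $\mathbb E\{Z^2\exp(a|Z|^\alpha)\}\le v$ for some $a,v>0$ and $\alpha\in(0,1]$. If $d>0$, $M\ge 6v/d$ and $|\mu-\mu_0|\ge d$, then*

$$
\mathbb P\Big\{\ell(\mu)\le\frac{nd}{16M}\Big\}\le n\,\mathbb P(|Z|>M)+\exp\Big\{-\min\Big(\frac{nd^2}{6v},\ \frac{a\,nd\,M^{\alpha-1}}{4}\Big)\Big\}.\tag{3.1}
$$

*Moreover, $\mathbb P(|\bar U-\mu_0|\ge d)$ is at most twice the right-hand side.*

The first term accounts for a single outlying observation, and the second for an unusual sample without outliers.

CTW work under the tail condition

$$
\mathbb P(|U|>u)\le\widetilde K_1\exp(-\widetilde K_2u^\gamma)\qquad(u>0),\tag{3.2}
$$

with positive constants $\widetilde K_1,\widetilde K_2,\gamma$. As they do, we set $\delta=\max(2/\gamma-1,0)$ and $H=2^{1+\delta}$. Their general bound reads as follows.

**Theorem 1.** *Assume (3.2) and $\sigma>0$. There are positive constants $C,C_0$ depending only on $\widetilde K_1,\widetilde K_2,\gamma$, and $K_0,n_0$ depending also on $\sigma$, with the following property. Let $K\ge K_0$, $n\ge n_0$, $L\ge11\sigma$ and $d=|\mu-\mu_0|>0$, and suppose that*

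$$
D:=\max\{d,\ L^2/(16d)\}\ge C_0(\log n)^{1/\gamma}.\tag{3.3}
$$

*Then*

$$
\mathbb P\Big\{\ell(\mu)\le\frac{nd^2}{L^2}\Big\}\le\exp\Big[-\min\Big\{\frac{nd^2}{4H\sigma^2},\ \frac14\Big(\frac{nd}{2K}\Big)^{1/(1+\delta)}\Big\}\Big]+\exp(-CL^\gamma).\tag{3.4}
$$

With $\bar\Delta=n^{1/2}\sigma/(2K)$, the first entry of the minimum is the smaller one exactly when $n^{1/2}d\le\sigma(H^{1+\delta}\bar\Delta)^{1/(1+2\delta)}$. Hence (3.4) is the two-case bound in Theorem 1 of CTW. Since $D\ge L/4$, condition (3.3) holds for every $\mu$ once $L\ge4C_0(\log n)^{1/\gamma}$.

The printed theorem lets $L$ diverge arbitrarily slowly, and it does not list $\sigma$ among the quantities on which $K$ depends. In that generality it is false. Example 1 shows that (3.3) is necessary up to the value of $C_0$, and Example 2 shows that $K$ must depend on $\sigma$.

We turn to screening, under the assumptions of CTW.

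**A.1.** $\min_{j\in\mathcal M_*}|\rho_j|\ge c_1n^{-\kappa}$ for some $c_1>0$ and $\kappa\in[0,\frac12)$.

**A.2.** For positive constants $K_1,K_2,\gamma_1,\gamma_2$, all $j$ and all $u>0$,

$$
\mathbb P(|X_j|\ge u)\le K_1\exp(-K_2u^{\gamma_1}),\qquad \mathbb P(|Y|\ge u)\le K_1\exp(-K_2u^{\gamma_2}).
$$

Under A.2 we write $\gamma=\gamma_1\gamma_2/(\gamma_1+\gamma_2)$.

**Theorem 2.** *Assume A.1 and A.2. There is a constant $C>0$, depending only on $K_1,K_2,\gamma_1,\gamma_2$, such that for any $\tau\in(0,\frac12-\kappa)$, $\gamma_n=c_1^2n^{2\tau}$ and all sufficiently large $n$,*

$$
\mathbb P(\mathcal M_*\subset\widehat{\mathcal M}_{\gamma_n})\ge1-s\exp\big[-C\min\big\{c_1^2n^{1-2\kappa},\ c_1^{-\gamma}n^{(1-\kappa-2\tau)\gamma}\big\}\big].\tag{3.5}
$$

*The required size of $n$ depends only on $\tau$ and the constants in A.1 and A.2.*

This contains Theorem 2 of CTW, read as usual for large $n$. The two cases of that theorem together give the lower bound $1-s\exp(-C_1n^\zeta)$, where

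$$
\zeta=\min\Big\{1-2\kappa,\ \frac{1-\kappa}{1+\delta},\ \frac{(1-2\kappa-2\tau)\gamma}{2}\Big\}.
$$

We always have $\zeta\le1-2\kappa$ and $\zeta<(1-\kappa-2\tau)\gamma$. If $\zeta<1-2\kappa$, as happens whenever $\gamma\le2$, then (3.5) gives their bound with any fixed $C_1$. If $\zeta=1-2\kappa$, it gives their bound with $C_1=Cc_1^2$. The printed statement omits this dependence on $c_1$, but Example 3 shows that it cannot be avoided.

For normal covariates and errors, $\gamma=1$ and $\zeta=\frac12-\kappa-\tau$. If $\kappa>0$ and $\tau\le\kappa/2$, the power of $n$ in (3.5) is instead $1-2\kappa$. Sure screening then holds whenever $\log p=o(n^{1-2\kappa})$, which is the range that CTW quote from Fan and Lv (2008).

## 4. Extensions

### 4.1. Estimating equations

Suppose that $\ell_j(0)$ is defined by a vector constraint $\sum_iw_i\mathbf g_i^{(j)}=\mathbf 0$, where the $\mathbf g^{(j)}_i$ are independent copies of $\mathbf g^{(j)}$. Assume that $\|\mathbb E\mathbf g^{(j)}\|_\infty\ge c_3n^{-\kappa}$ for $j\in\mathcal M_*$, and that $\|\mathbf g^{(j)}\|_2$ satisfies (3.2) with exponent $\gamma_3$, uniformly in $j$.

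Keep only a coordinate whose mean is largest in absolute value. Dropping the other constraints can only decrease $\ell_j(0)$, and the proof of Theorem 2 applies to the remaining coordinate. Thus (3.5) holds with $(c_3,\gamma_3)$ in place of $(c_1,\gamma)$. This sharpens Theorem 5 of CTW in the same way.

### 4.2. The size of the selected set

The last assertion of Proposition 1 also controls false selections.

**Theorem 3.** *Assume A.2, and let $\gamma_n=c_1^2n^{2\tau}$ with $\tau\in(0,\frac12)$. Suppose that $\max_{j\notin\mathcal M_*}|\rho_j|=o(n^{\tau-1/2})$ and $\min_{j\notin\mathcal M_*}\mathbb E(X_j^2Y^2)\ge c_2>0$. Then, for all sufficiently large $n$,*

$$
\mathbb P(\widehat{\mathcal M}_{\gamma_n}\not\subset\mathcal M_*)\le p\exp\big(-C_2n^{\min\{2\tau,\,(1/2+\tau)\gamma\}}\big),
$$

*where $C_2>0$ depends only on $c_1$, $c_2$ and the constants in A.2.*

For $\tau>0$, these hypotheses follow from those of Theorem 4 of CTW, where the power of $n$ is at most $\min(2\tau,\gamma/6)$. Under the hypotheses of Theorems 2 and 3 together, $\mathbb P(\widehat{\mathcal M}_{\gamma_n}=\mathcal M_*)\to1$ provided that

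$$
\log p=o\big(n^{\min\{2\tau,\ (1/2+\tau)\gamma,\ (1-\kappa-2\tau)\gamma\}}\big).
$$

## 5. Examples

These examples justify the corrections made in Section 3. They are not used in the proofs.

**Example 1 (condition (3.3) is needed).** Let $U$ be symmetric with $\mathbb P(|U|>u)=\exp(-u^\gamma)$, and put $r_n=(\log n)^{1/\gamma}$. The sample maximum satisfies $U_{\max}/r_n\to1$ in probability. Take $\mu=d>0$ and $L\to\infty$ with $D\le r_n/64$. Then $d\ge4L^2/r_n$, so $nd^2\to\infty$, $\bar U=o_p(d)$, and the right-hand side of (3.4) tends to zero.

Let $\epsilon=(\mu-\bar U)/(U_{\max}-\bar U)$. Give each observation weight $(1-\epsilon)/n$, and give the largest an additional $\epsilon$. With probability tending to one these weights are feasible in (2.1), and

$$
\ell(\mu)\le-2n\log(1-\epsilon)\le\frac{2n(\mu-\bar U)}{U_{\max}-\mu}\le\frac{3nd}{r_n}<\frac{nd^2}{L^2}.
$$

So the left-hand side of (3.4) tends to one. For fixed $\mu$, this role of the sample maximum was established in sharper form by Ghosh and Chaudhuri (2019).

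**Example 2 ($K$ depends on $\sigma$).** Given $K$, let $x=64K$, and let $q\le\min(e^{-x^2},1/64)$ be the reciprocal of a large integer. Let $U=\pm x$ with probability $q/2$ each, and $U=0$ otherwise. Then $\mu_0=0$, and (3.2) holds with $\widetilde K_1=\widetilde K_2=1$ and $\gamma=2$.

Take $n$ to be a multiple of $1/q$, and put $k=64nq$, $\mu=kx/n$ and $L=n$. The right-hand side of (3.4) equals $e^{-8k}+e^{-Cn^2}$. But $\ell(\mu)=0$ when $k$ observations equal $x$ and the others vanish. This event has probability at least

$$
\binom nk(q/2)^k(1-q)^n\ge128^{-k}e^{-k/32}\ge e^{-5k},
$$

which violates (3.4) for large $n$.

**Example 3 ($C_1$ depends on $c_1$).** Let $p=s=1$, and let $X_1$ and $Y$ each be uniform on $\{-1,1\}$, with $\rho_1=c_1\in(0,1)$. Then A.1 and A.2 hold with $\kappa=0$, $K_1=e$, $K_2=1$ and $\gamma_1=\gamma_2=8$. The choice $\tau=1/4$ gives $\zeta=1$. For even $n$,

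$$
\mathbb P\{\ell_1(0)=0\}=\binom n{n/2}2^{-n}(1-c_1^2)^{n/2}\ge\frac{(1-c_1^2)^{n/2}}{n+1}.
$$

Hence $C_1\le-\frac12\log(1-c_1^2)$, which is of order $c_1^2$ as $c_1\to0$.

## 6. Discussion

A small empirical likelihood ratio at a false mean forces a certain product of independent factors to be large. Sure screening therefore needs only a bound on the expectation of one factor. The truncation level also explains the improved rate. To keep the ratio above $t$, the proof has to exclude only observations of size about $nd/t$. The bound (3.4) charges for observations of size $L=(nd^2/t)^{1/2}$, which is much smaller in the screening problem.

## Supplement: proofs

### S.1. Proof of Proposition 1

Changing signs if necessary, assume that $\mu\ge\mu_0+d$. Put

$$
\lambda=\frac1{4M},\qquad h=\min\Big(\frac d{3v},\ \frac{aM^{\alpha-1}}2\Big),\qquad
f(z)=\begin{cases}(1-\lambda z)^{-h/\lambda},&|z|\le M,\\ 0,&|z|>M.\end{cases}
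$$

*Step 1: a small ratio forces a large product.* Suppose that $\max_i|Z_i|\le M$ and $\ell(\mu)\le nd/(16M)$. For any weights feasible in (2.1), the inequality $\log x\le x-1$ gives

$$
\sum_i\log\{nw_i(1-\lambda Z_i)\}\le-n\lambda\sum_iw_iZ_i\le-n\lambda d.
$$

Take the supremum over the weights and multiply by $-h/\lambda$. This yields

$$
\sum_i\log f(Z_i)\ge h\{nd-2M\ell(\mu)\}\ge\tfrac78nhd.\tag{S.1}
$$

*Step 2: each factor has small mean.* We have $f(0)=1$ and $f'(0)=h$. For $|z|\le M$ we have $|\lambda z|\le\frac14$ and $2h|z|\le a|z|^\alpha$, so

$$
f''(z)=h(h+\lambda)(1-\lambda z)^{-2}f(z)\le2h(h+\lambda)e^{2h|z|}\le2h(h+\lambda)e^{a|z|^\alpha}.
$$

By Taylor's formula,

$$
f(z)\le1+hz+h(h+\lambda)z^2e^{a|z|^\alpha}.
$$

This also holds for $|z|>M$, because the right-hand side is at least $1+hz+h^2z^2>0$. Now $\mathbb EZ=0$ and $(h+\lambda)v\le d/3+d/24=3d/8$. Therefore $\mathbb Ef(Z)\le e^{3hd/8}$.

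By independence and Markov's inequality,

$$
\mathbb P\Big\{\prod_if(Z_i)\ge e^{7nhd/8}\Big\}\le e^{-nhd/2}.
$$

Adding $\mathbb P(\max_i|Z_i|>M)\le n\mathbb P(|Z|>M)$ proves (3.1).

Step 1 is deterministic, so on the event $\bar U\ge\mu_0+d$ it applies with $\mu=\bar U$, where $\ell(\mu)=0$. This event therefore obeys the same bound. So does the event $\bar U\le\mu_0-d$, by a change of sign. ∎

### S.2. Constants under the tail condition

Assume (3.2), and let $\alpha=\min(\gamma,1)$. There are $b,B>0$, depending only on $\widetilde K_1,\widetilde K_2,\gamma$, such that $|\mu_0|\le B$, $\sigma^2\le B$ and

$$
\mathbb P(|Z|\ge u)\le Be^{-bu^\gamma},\qquad \mathbb E(Z^2e^{a|Z|^\alpha})\le\sigma^2+aB\quad(0<a\le b).\tag{S.2}
$$

Indeed, integrating (3.2) bounds $\mathbb E|U|$ and $\mathbb E\exp(\widetilde K_2|U|^\gamma/2)$. Since $|Z|^\gamma\le2^\gamma(|U|^\gamma+|\mu_0|^\gamma)$, it also bounds $\mathbb E\exp(2b|Z|^\gamma)$ for $b=2^{-\gamma-2}\widetilde K_2$. This gives the bounds on $\sigma^2$ and on the tail. For the last inequality, use $e^x\le1+xe^x$ and note that $|z|^{2+\alpha}e^{b|z|^\alpha}$ is at most a constant times $e^{2b|z|^\gamma}$.

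Under A.2, the variable $U=X_jY$ satisfies (3.2) uniformly in $j$. Because $\gamma/\gamma_1+\gamma/\gamma_2=1$,

$$
\mathbb P(|X_jY|>u)\le\mathbb P(|X_j|>u^{\gamma/\gamma_1})+\mathbb P(|Y|>u^{\gamma/\gamma_2})\le2K_1e^{-K_2u^\gamma}.
$$

### S.3. Proof of Theorem 1

The work here lies only in matching the printed constants, and none of it is needed for Theorem 2.

Take $C_0=(4/b)^{1/\gamma}$, $C=4^{-\gamma}b/2$ and $n\ge B$. By (S.2), (3.3) and $D\ge L/4$,

$$
n\mathbb P(|Z|\ge D)\le e^{-bD^\gamma/2}\le e^{-CL^\gamma}.
$$

If $D=d$ we are done, since $\ell(\mu)<\infty$ requires $\max_i|Z_i|\ge d$.

Otherwise $D=L^2/(16d)\ge7\sigma^2/d$, and the threshold in (3.4) is $nd/(16D)$. By (S.2), Proposition 1 applies with $a=\min\{b,\sigma^2/(6B)\}$ and $v=7\sigma^2/6$. Put

$$
y=\frac{nd^2}{7\sigma^2},\qquad M_0=\max\Big(nd,\frac{7\sigma^2}d\Big)=\frac{nd}{\min(1,y)},\qquad A=\frac{aM_0^\alpha}4,\qquad m=\min(y,A).
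$$

Since $M_0^2\ge7n\sigma^2$, we can choose $n_0$ so that $M_0\ge1$ and $A\ge1$ for all $d$.

Use (3.1) with $M=\min(D,M_0)$. The minimum in its exponent is at least $\min\{y,\,A\min(1,y)\}=m$. Markov's inequality also gives

$$
n\mathbb P(|Z|>M_0)\le\frac{nv}{M_0^2}e^{-4A}\le\frac{\min(1,y)}6e^{-4A}\le\frac m8e^{-m}.
$$

The probability in (3.4) is thus at most

$$
e^{-CL^\gamma}+(1+m/8)e^{-m}\le e^{-CL^\gamma}+e^{-7m/8}.
$$

Since $H\ge2$, we have $7y/8\ge nd^2/(4H\sigma^2)$. Since $M_0\ge\max(1,nd)$ and $\alpha\ge1/(1+\delta)$, we have $7A/8\ge(7a/32)(nd)^{1/(1+\delta)}$. This proves (3.4) whenever $(2K)^{1/(1+\delta)}\ge8/(7a)$. ∎

### S.4. Proof of Theorem 2

Fix $j\in\mathcal M_*$. Apply Proposition 1 to $U=X_jY$ and $\mu=0$, with

$$
a=b,\qquad v=(1+b)B,\qquad d=c_1n^{-\kappa},\qquad M=\frac{nd}{16\gamma_n}=\frac{n^{1-\kappa-2\tau}}{16c_1}.
$$

This is allowed for large $n$, because $Md=n^{1-2\kappa-2\tau}/16\to\infty$.

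If $\gamma<1$, then $ndM^{\alpha-1}=16\gamma_nM^\gamma\ge M^\gamma$ for large $n$. If $\gamma\ge1$, then $ndM^{\alpha-1}=nd\ge nd^2/B$, since $d\le|\rho_j|\le B$. In either case (3.1) and (S.2) give

$$
\mathbb P\{\ell_j(0)\le\gamma_n\}\le(nB+1)\exp\{-C'\min(nd^2,M^\gamma)\},
$$

where $C'>0$ depends only on $b$ and $B$. Both $nd^2$ and $M^\gamma$ grow as positive powers of $n$, so halving $C'$ absorbs the factor $nB+1$ for large $n$. Summing over $j\in\mathcal M_*$ gives (3.5). ∎

### S.5. Proof of Theorem 3

Fix $j\notin\mathcal M_*$ and let $U=X_jY$. By (3.2) there is an $R$, independent of $j$ and $n$, such that $V_i=U_iI(|U_i|\le R)$ satisfies $\mathbb EV_i^2\ge c_2/2$. Put

$$
S=\sum_iU_i,\qquad Q=\sum_iV_i^2,\qquad d=\{c_2\gamma_n/(32n)\}^{1/2}.
$$

Suppose that $Q\ge nc_2/4$ and $|S|<2nd$. Since $d\to0$, the numbers $x_i=SV_i/Q$ satisfy $|x_i|\le\frac12$ for large $n$. Also $\sum_i(1-x_i)U_i=0$. So the weights $w_i=(1-x_i)/\{n(1-\bar x)\}$, a truncated form of the Euclidean likelihood weights [Owen (2001)], are feasible at zero. Using $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$, and $\log(1-\bar x)\le-\bar x$, we obtain

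$$
\ell_j(0)\le2\sum_ix_i^2=2S^2/Q<\gamma_n.
$$

It remains to bound the two exceptional events. By Hoeffding's (1963) inequality, the average of $n$ independent variables in $[0,R^2]$ falls at least $t$ below its mean with probability at most $\exp(-2nt^2/R^4)$. Hence

$$
\mathbb P(Q<nc_2/4)\le\exp\{-nc_2^2/(8R^4)\}.
$$

For large $n$ we have $|\rho_j|\le d$ and $nd^2\ge6v$, where $v=(1+b)B$. The last assertion of Proposition 1, with $a=b$ and $M=nd$, then gives

$$
\mathbb P(|S|\ge2nd)\le2nBe^{-b(nd)^\gamma}+2\exp\big[-\min\{nd^2/(6v),\ b(nd)^\alpha/4\}\big].
$$

Here $nd^2$ and $nd$ are constant multiples of $n^{2\tau}$ and $n^{1/2+\tau}$, and $2\tau<\frac12+\tau<1$. Absorbing the prefactors and summing over $j\notin\mathcal M_*$ completes the proof. ∎
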